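# Identification of the Average Treatment Effect in Percentage Points under Idiosyncratic Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In difference-in-differences designs with log outcomes, the average treatment effect (ATE) in percentage points depends on the distribution of individual effects, and subgroup averages only bound it from below. This paper shows that pre-treatment periods reveal that distribution, moment by moment, when each unit's untreated errors are stationary. Effects may vary freely across units and periods. The error process may be serially dependent and may differ across units in ways related to the effects. With $m$ pre-treatment periods, exactly $m$ moments of the effect are identified on impact, and exactly $1+\lfloor\log_2 m\rfloor$ at distant event times. If each unit's effect is constant over time, the number is one less than the shortest period of the treatment path. For bounded effects, the identified set for the ATE in percentage points shrinks faster than any power of $m$, uniformly over event times. A closed-form estimator gives root-$N$ inference on this parameter once $m$ is of order $\log N$, and this order is necessary.

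## 1 Introduction

Researchers who regress a log outcome on a treatment usually want a percentage effect. If $\tau_i$ is the effect on the log outcome of unit $i$, the average percentage effect is $\bar\rho=E[\exp(\tau_i)]-1$. Zeng (2024) shows that the usual transformation of a regression coefficient understates $\bar\rho$ when effects vary. She proposes $\rho_b=\sum_g w_g\exp(\tau_g)-1$, where $w_g$ and $\tau_g$ are the share and mean log effect of subgroup $g$. This corrects for variation between subgroups and remains a lower bound for $\bar\rho$.

Variation within subgroups is the harder problem. The marginal distributions of the potential outcomes do not identify $\bar\rho$ (Chen and Roth, 2024), and parallel trends does not identify even those marginals. Treating every observation as a subgroup fails too. Each imputed effect contains a noise term that never averages out, and exponentiation turns that noise into bias (Zeng, 2024, Remark 2). In Zeng's child mortality application, the subgroup estimate is $-37.8\%$ and the imputation estimate is $-9.9\%$.

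This paper shows that the gap can be almost closed when a unit's untreated errors are stationary over time. Nothing else is assumed about their distribution, which may be different for every unit. There are three main results.

1. With unrestricted effect paths and $m$ pre-treatment periods, exactly $m$ moments of the individual effect are identified in the adoption period. At least $1+\lfloor\log_2m\rfloor$ are identified at every event time, and this number is exact at distant event times (Theorem 1).
2. With time-invariant effects and a treatment path whose shortest period is $p$, two effect distributions can generate the same data if and only if their first $p-1$ moments agree (Theorem 2).
3. A simple function of pre-treatment growth rates removes the imputation bias up to a geometrically small remainder. It yields normal confidence intervals for $\bar\rho$ itself, with the smallest possible order of panel length (Theorem 3).

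For example, suppose log effects lie in $[-1,1]$. Eight pre-treatment periods then confine $\bar\rho$ to an interval shorter than 0.3 percentage points, however many event times it averages over.

The results relate to two literatures. The first bounds functionals of the joint distribution of potential outcomes (Heckman, Smith and Clements, 1997; Fan, Guerre and Zhu, 2017; Ji, Lei and Spector, 2023; Lin et al., 2026). Callaway (2021) tightens such bounds in panels through copula stability. These bounds generally remain wide unless conditioning variables predict an outcome almost perfectly. The bounds here shrink even when the errors are unpredictable, at the price of Assumption 1 below.

The second studies panels with random coefficients. Chamberlain (1992) treats their mean. Arellano and Bonhomme (2012) identify their variance under covariance restrictions. They identify the distribution when errors are independent of the coefficients and have restricted serial dependence. Evdokimov (2010) and Morozov (2023) also separate heterogeneity from noise through independence. Stationarity conditional on heterogeneity has been used to identify common parameters and average or quantile effects (Manski, 1987; Chernozhukov et al., 2013). To my knowledge, what it reveals about individual effects beyond their variance has not been determined.

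Several tools are borrowed. Reading moments of a coefficient off a polynomial in the regressor goes back to Beran and Hall (1992). That argument needs many distinct regressor values, whereas treatment here can be binary. Successive directional differencing is classical in characterization problems (Kagan, Linnik and Rao, 1973). Davezies, D'Haultfœuille and Laage (2021) use polynomial approximation to turn identified moments into bounds in panel logit models. The estimator of Section 3 adapts the telescoping argument behind Kac's (1947) recurrence formula.

Section 2 presents the framework and the identification results. Section 3 covers estimation and inference, and Section 4 concludes. Longer proofs are in the Appendix.

## 2 Individual Treatment Effects: Framework and Identification

### 2.1 Staggered Adoption with Stationary Errors

Units are observed at dates $t=0,\ldots,T-1$. Cohort $m\geq1$ is first treated at date $m$, so it has $m$ pre-treatment periods. There is also a never-treated cohort. Outcomes are positive and satisfy

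$$\ln Y_{it}=\beta_t+e_{it}+\tau_{it},$$

where $\beta_t$ is a common time effect and $\tau_{it}=0$ whenever the unit is untreated. The error $e_{it}$ includes any unit fixed effect.

A subgroup $g=(m,r)$ is cohort $m$ at event time $r\geq0$. Given known weights $w_g$ that sum to one, the target is

$$\bar\rho=\sum_gw_g\rho_g,\qquad \rho_g=E[\exp(\tau_{i,m+r})\mid\text{cohort }m]-1 .$$

From now on I drop the unit index, take expectations within a cohort, and write $\tau=(\tau_m,\ldots,\tau_{T-1})$ for the effect path.

**Assumption 1.** In each cohort, the errors are stationary conditional on the effects:

$$(\tau,e_0,\ldots,e_{T-2})\overset{d}{=}(\tau,e_1,\ldots,e_{T-1}).$$

Errors of never-treated units have finite means.

When effects are regarded as fixed parameters, as in Borusyak, Jaravel and Spiess (2024), the assumption holds if each unit's errors form a stationary sequence. Units with larger effects may have higher levels, more volatile shocks or more persistent shocks.

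The never-treated cohort identifies $\beta_t$ up to a constant, which can be absorbed in $e_t$. Since error distributions are unrestricted across cohorts, the problem is to learn about $\tau$ from the distribution of

$$y_t:=\ln Y_t-\beta_t=e_t+\tau_t,\qquad t=0,\ldots,T-1,$$

within one cohort.

**Remark 1.** Assumption 1 is stronger than parallel trends, and it rules out an effect that responds to the shock of a particular date. Some restriction of this kind is needed. If errors are i.i.d. over time and treated outcomes are independent of the past, the past alone says nothing about how the two potential outcomes are coupled.

**Remark 2.** If $\tau$ were independent of $e$, the ratio $E[\exp(y_t)]/E[\exp(y_0)]$ would equal $E[\exp(\tau_t)]$. Under Assumption 1 it instead weights each unit by its untreated outcome. Standard deconvolution therefore does not apply.

### 2.2 Identification with Unrestricted Effect Paths

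To see how pre-treatment periods help, let $u_t=y_t-y_{t-1}$ and $v_t=e_t-e_{t-1}$. Then $u_m=\tau_m+v_m$ and $E(v_m\mid\tau)=0$, so

$$E(\tau_m)=E(u_m),\qquad E(\tau_m^2)=E(u_m^2-u_{m-1}^2).$$

The third moment of $u_m$ contains $E(\tau_mv_m^2)$, which reflects dependence between effects and volatility. By stationarity this equals $E(\tau_mv_{m-1}^2)$. Replacing $\tau_m$ with $u_m$ adds a pure error term, which can be shifted back one more period. Hence

$$E(\tau_m^3)=E\left(u_m^3-u_{m-1}^3-3u_mu_{m-1}^2+3u_{m-1}u_{m-2}^2\right).$$

The following theorem shows how far such arguments go. Call two effect distributions *indistinguishable* if each can be paired with errors satisfying the maintained assumptions so that both produce the same distribution of $y$.

**Theorem 1.** *Suppose Assumption 1 holds. For subgroup $(m,r)$, let*

$$k=k(m,r)=\max\left\{\left\lceil\frac m{r+1}\right\rceil,\ 1+\lfloor\log_2m\rfloor\right\}.$$

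*(a) If errors and effects have finite $k$th moments, then for each $j\leq k$, $E(\tau_{m+r}^j)$ is a known linear combination of the $j$th-order moments of $y$.*

*(b) Let $r=0$ or $r\geq m(m-1)/2$, and let $(\tau,e)$ have a continuous, everywhere positive density. Let $f$ be continuous with $E|f(\tau_{m+r})|<\infty$. Unless $f$ is a polynomial of degree at most $k$, another law satisfying Assumption 1 gives the same distribution of $y$ and a different value of $Ef(\tau_{m+r})$.*

*(c) Two distributions of $\tau_m$ with finite $m$th moments are indistinguishable if and only if their first $m$ moments agree.*

In part (b), $k=m$ when $r=0$, and $k=1+\lfloor\log_2m\rfloor$ when $r\geq m(m-1)/2$. One more moment thus costs one more pre-treatment period on impact, but a doubling of the pre-treatment window at distant event times. The negative conclusion applies at every law with a positive continuous density, and it covers methods that use the entire distribution of the data.

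### 2.3 Identification with Time-Invariant Effects

Now suppose each unit has a single effect $\theta$, so that

$$y_t=e_t+\theta x_t,\qquad t=0,\ldots,T-1. \tag{1}$$

The known path $x\in\mathbb R^T$ is arbitrary. Treatment may switch on and off or vary in intensity, and a cohort consists of the units that share a path. The *shortest period* of $x$ is the least $p\geq1$ such that $x_{t+p}=x_t$ for all $0\leq t<T-p$. It is at most $T$.

**Theorem 2.** *In model (1), consider either of two cases.*

*(i) The errors are stationary conditional on $\theta$, and $p$ is the shortest period of $x$.*

*(ii) The errors are exchangeable conditional on $\theta$, and $p$ is the number of distinct rearrangements of $x$.*

*In each case, two distributions of $\theta$ with finite moments of order $p-1$ are indistinguishable if and only if their first $p-1$ moments agree. No moment condition on the errors is required.*

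Under staggered adoption the shortest period is $T$. Stationarity therefore identifies $T-1$ moments, whatever the adoption date. An alternating treatment path identifies only the mean, however long the panel. Exchangeability is much more informative: five periods before and five after adoption identify $\binom{10}{5}-1=251$ moments.

### 2.4 Partial Identification of $\bar\rho$

The identified moments give two kinds of bounds. For bounded effects, let $\mathcal E_k(f)$ be the error of the best uniform approximation to $f$ on $[-B,B]$ by a polynomial of degree at most $k$.

For unbounded effects, let $q=\lfloor(k+1)/2\rfloor$. Let $G_g$ be the Gauss quadrature rule for $\tau_{m+r}$, that is, the distribution on at most $q$ points with the same first $2q-1$ moments. It is identified, and so is

$$\rho_G=\sum_gw_g\int\exp(z)\,dG_g(z)-1 .$$

**Corollary 1.** *Suppose the conditions of Theorem 1(a) hold in every subgroup, and write $k_g=k(m,r)$.*

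*(a) Suppose effects are known to lie in $[-B,B]$. For continuous $f$, the identified set for $Ef(\tau_{m+r})$ has width at most $2\mathcal E_{k_g}(f)$. When $r=0$, some distribution of the data attains this width. The identified set for $\bar\rho$ has width at most*

$$\sum_gw_g\,\frac{\exp(B)\,B^{k_g+1}}{2^{k_g-1}(k_g+1)!}. \tag{2}$$

*(b) Without a bound on effects, $\bar\rho\geq\rho_G\geq\rho_b$. The second inequality is strict if effects vary within some subgroup with $w_g>0$ and $k_g\geq3$.*

Zeng's $\rho_b$ is the one-point Gauss rule. Part (b) improves on it under any idiosyncratic heterogeneity once there are four pre-treatment periods.

Because $k_g>\log_2m$, the bound (2) falls faster than any power of the smallest $m$. With $B=1$, it is below 2.9, 0.29 and 0.024 percentage points when all cohorts have at least 4, 8 and 16 pre-treatment periods. Part (a) also shows that the whole distribution of a bounded effect is identified in the limit $m\to\infty$, uniformly over event times.

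## 3 Estimation and Inference on $\bar\rho$

Suppose cohorts are independent random samples. Cohort $c$ has $N_c$ units, and $N_c/N$ is bounded away from zero for each cohort, including the never-treated one. The number of subgroups is fixed.

### 3.1 Short Panels

Let $T$ be fixed and effects be bounded by $B$. Let $P_g$ be the best polynomial approximation of degree $k_g$ to the exponential function on $[-B,B]$. By Theorem 1(a), $\rho_P=\sum_gw_gEP_g(\tau_{m+r})-1$ is a polynomial in population moments of the log outcomes.

Suppose log outcomes have finite moments of order $2\max_gk_g$. The sample analogue $\hat\rho_P$ is then asymptotically normal by the delta method. If its asymptotic variance is positive, the interval

$$\hat\rho_P\pm\Big(z_{1-\alpha/2}\,\mathrm{se}(\hat\rho_P)+\sum_gw_g\mathcal E_{k_g}(\exp)\Big)$$

covers $\bar\rho$ with asymptotic probability at least $1-\alpha$.

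### 3.2 A Closed-Form Estimator for Longer Panels

High moments can be hard to estimate. The following estimator avoids them, and it bounds the errors instead of the effects.

**Assumption 2.** There are constants $C<\infty$ and $\delta\in(0,1)$, and a known constant $\kappa>0$, with the following properties. In each subgroup, $E\exp(4\tau_{m+r})\leq C$. In each cohort and for each event time $r$ under study, $|1-\kappa\exp(e_t-e_{t-r-1})|\leq\delta$ at all dates $t\geq r+1$.

With $\kappa=1$, the second condition limits untreated growth relative to trend to $\pm100\delta$ percent over $r+1$ periods. A smaller $\kappa$ accommodates any known bound on $|e_t-e_{t-r-1}|$.

For subgroup $g=(m,r)$, let $J=J_g=\min\{\lceil m/(r+1)\rceil,N\}$ and $t_j=m+r-j(r+1)$. The dates $t_1,\ldots,t_J$ are all observed before treatment. For $b\in\mathbb R^J$, define

$$X_j(b)=\kappa\exp(-b_j)\frac{Y_{t_j}}{Y_{t_{j+1}}},\qquad \Psi_g(b)=X_0(b)\sum_{l=0}^{J-1}\prod_{j=1}^l\big(1-X_j(b)\big), \tag{3}$$

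where $j=0,\ldots,J-1$ and an empty product equals one. The true trend is $b^0_j=\beta_{t_j}-\beta_{t_{j+1}}$. With $\kappa=1$, $X_0$ is an exponentiated imputed effect. The sum corrects it using the unit's own past growth rates.

To compute the mean of (3), let $\tilde X_j=\kappa\exp(e_{t_j}-e_{t_{j+1}})$ and $\pi_l=E[\prod_{j=0}^{l-1}(1-\tilde X_j)\mid\tau]$. At $b^0$, we have $X_0=\exp(\tau_{m+r})\tilde X_0$ and $X_j=\tilde X_j$ for $j\geq1$. Writing $\tilde X_0=1-(1-\tilde X_0)$ and using stationarity gives

$$E\Big[\tilde X_0\prod_{j=1}^l(1-\tilde X_j)\,\Big|\,\tau\Big]=\pi_l-\pi_{l+1}.$$

The sum over $l$ telescopes to $1-\pi_J$, and $|\pi_J|\leq\delta^J$. This proves the following.

**Proposition 1.** *Under Assumptions 1 and 2, $\left|E\Psi_g(b^0)-(1+\rho_g)\right|\leq\delta^{J_g}(1+\rho_g)$.*

Let $\hat b_{gj}$ be the never-treated sample mean of $\ln(Y_{t_j}/Y_{t_{j+1}})$, and let a bar denote a sample mean over the cohort of subgroup $g$. The estimator is

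$$\hat\rho=\sum_gw_g\bar\Psi_g(\hat b_g)-1 .$$

For its variance, set $Z=\sum_gw_g\Psi_g(b_g^0)$ for a treated unit, summing over the subgroups of its cohort. For a never-treated unit, set

$$Z=\sum_gw_g\sum_jh_{gj}\left\{\ln(Y_{t_j}/Y_{t_{j+1}})-b^0_{gj}\right\},\qquad h_{gj}=E\,\frac{\partial\Psi_g}{\partial b_j}(b_g^0).$$

Let $V=\sum_c\operatorname{Var}(Z\mid\text{cohort }c)/N_c$, and let $\hat V$ be its sample analogue evaluated at $\hat b$.

**Theorem 3.** *(a) Suppose Assumptions 1 and 2 hold along a sequence of designs with $\sqrt N\delta^{J_g}\to0$ for every $g$ and $\liminf NV>0$. Then $V=O(1/N)$ and*

$$(\hat\rho-\bar\rho)\big/\sqrt{\hat V}\xrightarrow{d}\mathcal N(0,1).$$

*(b) Consider the single subgroup $(m,0)$, with $\kappa=1$ and $C\geq1$. For every $N$, every $T>m$ and every estimator, some law satisfying Assumptions 1 and 2 makes the estimation error at least $(\delta/4)^{m+1}$ with probability at least $1/2$.*

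For fixed event times, a sufficiently large multiple of $\log N$ pre-treatment periods thus gives root-$N$ inference on $\bar\rho$. By part (b), no method achieves that rate uniformly with $o(\log N)$ periods, even on impact.

## 4 Conclusion

Under stationary errors, a unit's pre-treatment history separates idiosyncratic treatment effects from noise, even though each effect is observed only once. The ATE in percentage points is then nearly identified in panels of moderate length.

Two questions remain open. For $0<r<m(m-1)/2$, Theorem 1 gives a sufficient number of pre-treatment periods but not the exact number. The paper also reports no simulations, so the finite-sample precision of the estimators remains to be studied.

## Appendix

Theorem 2 is proved first because Theorem 1 uses it. Throughout, $\mathrm i=\sqrt{-1}$ and $\iota_t$ is the unit vector with a one in position $t$.

### A.1 Proof of Theorem 2

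**Identification in case (i).** For $n\leq T$ and $\xi\in\mathbb R^n$, let

$$\Phi_n(\lambda,\xi)=E\exp\Big(\mathrm i\lambda\theta+\mathrm i\sum_{t=0}^{n-1}\xi_te_t\Big).$$

Stationarity gives $\Phi_n(\lambda,(\xi,0))=\Phi_n(\lambda,(0,\xi))=\Phi_{n-1}(\lambda,\xi)$ for $\xi\in\mathbb R^{n-1}$.

For $0\leq j\leq p-1$ and $\xi\in\mathbb R^{T-j}$, put $z_a(\xi)=\sum_t\xi_tx_{t+a}$ for $a=0,\ldots,j$. Let $D_j(\xi)$ be the divided difference of $\lambda\mapsto\Phi_{T-j}(\lambda,\xi)$ at the nodes $z_0(\xi),\ldots,z_j(\xi)$, which may coincide.

Since $E|\theta|^j<\infty$, the derivative $\partial_\lambda^j\Phi_{T-j}$ is jointly continuous. By the Hermite–Genocchi formula, $D_j$ is $1/j!$ times the average of this derivative over convex combinations of the nodes with uniformly distributed weights. Hence $D_j$ is continuous and

$$D_j(0)=\mathrm i^jE(\theta^j)/j!.$$

The function $D_0(\xi)=E\exp(\mathrm i\xi'y)$ is known. Also, $z_a(\xi,0)=z_a(\xi)$ and $z_a(0,\xi)=z_{a+1}(\xi)$. The recursion for divided differences therefore reads

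$$D_{j-1}(0,\xi)-D_{j-1}(\xi,0)=D_j(\xi)\sum_{t=0}^{T-j-1}\xi_t(x_{t+j}-x_t). \tag{A.1}$$

For $1\leq j<p$, the linear form on the right is not identically zero, because $j$ is not a period of $x$. So $D_{j-1}$ determines $D_j$ on a dense set, and by continuity everywhere. The first $p-1$ moments are identified.

Suppose in addition that the errors have finite moments of order $l\leq p-1$. Repeat the argument with $\Phi_n(\lambda,\xi)=E(\lambda\theta+\sum_t\xi_te_t)^l$. Now $D_0(\xi)=E(\xi'y)^l$ and $D_l=E(\theta^l)$. Each step in (A.1) is a subtraction followed by exact division of polynomials, and both operations are linear in the coefficients. Thus $E(\theta^l)$ is a known linear combination of the $l$th-order moments of $y$.

**Identification in case (ii).** Let $x^{(0)}=x,x^{(1)},\ldots,x^{(p-1)}$ be the rearrangements of $x$. The value $\Phi_T(\xi'x,\xi)$ is known for all $\xi$, and $\Phi_T$ is symmetric in $\xi$. Hence $\Phi_T(\xi'x^{(a)},\xi)$ is known for every $a$.

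Choose $\xi$ so that the $p$ numbers $\xi'x^{(a)}$ are distinct. For $j\leq p-1$ and $s\neq0$, the divided difference of $\Phi_T(\cdot,s\xi)$ at $s\xi'x^{(0)},\ldots,s\xi'x^{(j)}$ is known. It tends to $\mathrm i^jE(\theta^j)/j!$ as $s\to0$.

**The converse** rests on the following lemma.

**Lemma A.1.** *Let $\mu$ and $\mu'$ have the same finite moments of orders $1,\ldots,p-1$. There are two laws for $(\theta,d)\in\mathbb R\times\mathbb R^p$, with $\theta\sim\mu$ and $\theta\sim\mu'$ respectively, such that $d=(d_0,\ldots,d_{p-1})$ is exchangeable given $\theta$, and $d+\theta\iota_0$ has the same distribution under both.*

*Proof.* I use two published results.

First, let $\psi$ be a measurable map from a Polish space to $\mathbb R^p$. Every probability measure under which $\psi$ has mean zero is a mixture of such measures with at most $p+1$ atoms (Winkler, 1988).

Second, let $U$ be a Haar-distributed $p\times p$ unitary matrix, and let $d$ be the diagonal of $U\operatorname{diag}(\vartheta)U^*$. If $\vartheta,\ell\in\mathbb R^p$ each have distinct entries, then

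$$E\exp(\mathrm i\ell'd)=C_p\,\frac{\det[\exp(\mathrm i\ell_a\vartheta_l)]_{a,l}}{\Delta(\ell)\Delta(\vartheta)}, \tag{A.2}$$

where $\Delta(\ell)=\prod_{a<a'}(\ell_{a'}-\ell_a)$ and $C_p$ depends only on $p$ (Harish-Chandra, 1957; Itzykson and Zuber, 1980). This $d$ is exchangeable, since Haar measure is invariant under permutation matrices.

Apply the first result to $\frac12\mu\otimes\delta_{1}+\frac12\mu'\otimes\delta_{-1}$, with $\psi(z,s)=s(1,z,\ldots,z^{p-1})$. It expresses $(\mu,\mu')$ as a mixture of pairs with equal moments and at most $p+1$ atoms in total. The conclusion of the lemma is preserved under mixing, and the construction below is measurable in the atoms. So it suffices to treat one such pair.

If its two members coincide, take $d=0$. Otherwise $\mu-\mu'$ is a nonzero signed measure that annihilates polynomials of degree below $p$. Vandermonde matrices are nonsingular, so it has exactly $p+1$ atoms $\vartheta_0<\cdots<\vartheta_p$. Their masses are proportional to $(-1)^j\Delta(\vartheta_{-j})$, where $\vartheta_{-j}$ omits $\vartheta_j$.

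Given $\theta=\vartheta_j$, let $d$ be the diagonal of $U\operatorname{diag}(\vartheta_{-j})U^*$. By (A.2), the two characteristic functions of $d+\theta\iota_0$ differ by a constant multiple of

$$\frac1{\Delta(\ell)}\sum_{j=0}^p(-1)^j\exp(\mathrm i\ell_0\vartheta_j)\det[\exp(\mathrm i\ell_a\vartheta_l)]_{0\leq a<p,\ l\neq j}.$$

The sum is the Laplace expansion of a determinant in which the row for $\ell_0$ appears twice, so it is zero. Continuity extends the equality to all $\ell$. ∎

In case (i), extend $x$ periodically to all integers and set $x^{(a)}_t=x_{t+a}$ for $a=0,\ldots,p-1$. In case (ii), use the rearrangements. With $d$ from Lemma A.1, define

$$e=\sum_{a=0}^{p-1}d_ax^{(a)}. \tag{A.3}$$

A time shift in case (i), or a permutation of dates in case (ii), only permutes the $d_a$. So $e$ has the required invariance given $\theta$. Finally, $y=e+\theta x^{(0)}$ is a fixed linear function of $d+\theta\iota_0$, so it has the same distribution under both laws. ∎

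### A.2 Proof of Theorem 1

**Part (a).** Let $J=\lceil m/(r+1)\rceil$, and keep only the equally spaced dates $m+r-j(r+1)$, $j=0,\ldots,J$. On these dates model (1) holds with $\theta=\tau_{m+r}$, stationary errors and $x=(0,\ldots,0,1)$. The shortest period is $J+1$, so Section A.1 gives the claim for orders up to $J$.

Now let $j\leq1+\lfloor\log_2m\rfloor$, so that $2^{j-1}\leq m$. For $\mathbf t\in\{0,\ldots,T-1\}^j$, expand

$$M(\mathbf t):=E\prod_{l=1}^jy_{t_l}=\sum_{A\subseteq\{1,\ldots,j\}}C_A(\mathbf t),\qquad C_A(\mathbf t)=E\Big[\prod_{l\in A}e_{t_l}\prod_{l\notin A}\tau_{t_l}\Big].$$

Let $S_A$ be the operator that lowers by one each argument with index in $A$. For $A\neq\emptyset$, Assumption 1 gives $(1-S_A)C_A=0$ wherever both terms are defined. Set

$$L=\prod_{A\neq\emptyset}(1-S_A).$$

Each index belongs to $2^{j-1}\leq m$ of the sets $A$. So if all $t_l\geq m$, then $LM(\mathbf t)$ involves only observed dates. The factors of $L$ commute, and one of them annihilates each $C_A$ with $A\neq\emptyset$. Hence

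$$LC_\emptyset(\mathbf t)=LM(\mathbf t)\qquad\text{whenever all }t_l\geq m. \tag{A.4}$$

Moreover, $C_\emptyset(\mathbf t)=0$ if some $t_l<m$. The operator $L$ is the identity plus terms that strictly lower $\sum_lt_l$. By induction on $\sum_lt_l$, (A.4) expresses every $C_\emptyset(\mathbf t)=E\prod_l\tau_{t_l}$ linearly in $M$. This proves (a), and it also identifies all joint moments of order $j$ of the effect path.

**Part (c).** Applying Theorem 2 to dates $0,\ldots,m$ shows that the moments must agree. Conversely, let

$$x_t=1\{t\equiv m\ \ (\mathrm{mod}\ m+1)\}. \tag{A.5}$$

The path $\tau_t=\theta x_t$ vanishes before date $m$ and has $\tau_m=\theta$. Its shortest period is $m+1$, so Theorem 2 supplies the required errors.

**Part (b).** Write $t^*=m+r$, $\lambda=(\lambda_m,\ldots,\lambda_{T-1})$ and $\xi=(\xi_0,\ldots,\xi_{T-1})$. Let $\xi^+=(\xi_m,\ldots,\xi_{T-1})$.

**Lemma A.2.** *The conclusion of part (b) holds if there is a real homogeneous polynomial $F(\lambda,\xi)$ of degree $k+1$ such that*

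1. *$F(\lambda,(\zeta,0))=F(\lambda,(0,\zeta))$ for all $\zeta\in\mathbb R^{T-1}$;*
2. *$F(\xi^+,\xi)=0$ for all $\xi$;*
3. *$F(\iota_{t^*},0)\neq0$.*

*Proof.* Since $f$ is not a polynomial of degree at most $k$, some smooth compactly supported $\chi_0$ has $\int f\chi_0^{(k+1)}\neq0$. Let $\varphi$ be a smooth compactly supported density. Define

$$\chi(\tau,e)=\chi_0(\tau_{t^*})\prod_{t\geq m,\,t\neq t^*}\varphi(\tau_t)\prod_{t}\varphi(e_t),\qquad \sigma=F(\partial_\tau,\partial_e)\chi .$$

The Fourier transform of $\sigma$ is $(-\mathrm i)^{k+1}F\hat\chi$. The function $\sigma$ is bounded, has compact support and integrates to zero. Adding a small multiple of it to the true density thus gives another density.

Both $F$ and $\hat\chi$ have property 1, so the new law satisfies Assumption 1. The characteristic function of $y$ is that of $(\tau,e)$ evaluated at $(\xi^+,\xi)$, so property 2 leaves it unchanged. The $\tau_{t^*}$-marginal of $\sigma$ is $F(\iota_{t^*},0)\chi_0^{(k+1)}$, so $Ef(\tau_{t^*})$ changes by property 3. ∎

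It remains to construct $F$.

*The case $r=0$.* Here $k=m$. With $x$ as in (A.5), take

$$F(\lambda,\xi)=\prod_{a=0}^m\Big(\sum_{t\geq m}\lambda_tx_t-\sum_t\xi_tx_{t+a}\Big).$$

Shifting $\xi$ permutes the factors. The factor with $a=0$ vanishes at $\lambda=\xi^+$, and $F(\iota_m,0)=1$.

*The case $r\geq m(m-1)/2$.* Here $r+1\geq m$, so $k=1+\lfloor\log_2m\rfloor$ and $2^k\geq m+1$. Choose distinct subsets $A_0=\emptyset,A_1,\ldots,A_m$ of $\{1,\ldots,k\}$. In variables $z_1,\ldots,z_k$, put

$$\omega_l=\prod_{j\in A_l}z_j,\qquad c_l(z)=(-1)^l\prod_{\substack{0\leq n<n'\leq m\\ n,n'\neq l}}(\omega_{n'}-\omega_n).$$

Each $c_l$ is a nonzero polynomial of degree at most $m(m-1)/2$ in every variable. For $0\leq a<m$, the sum $\sum_lc_l\omega_l^a$ expands a Vandermonde-type determinant with a repeated row, so it vanishes.

Write $c_l[u]$ for the coefficient of $z^u$, and $\mathbf 1_A$ for the indicator vector of $A$. Multiply all the $c_l$ by one monomial, chosen so that $c_0[(t^*,\ldots,t^*)]\neq0$. Every exponent that occurs in any $c_l$ is then at least $t^*-m(m-1)/2\geq m$. The vanishing sums become

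$$\sum_{l=0}^mc_l[v-a\mathbf 1_{A_l}]=0\qquad\text{for all }v\in\mathbb Z^k\text{ and }0\leq a<m. \tag{A.6}$$

Extend $\lambda$ and $\xi$ by zeros to all integer dates, and define

$$H(\lambda,\xi)=\sum_{l=0}^m\sum_uc_l[u]\prod_{j\notin A_l}\lambda_{u_j}\sum_{a\in\mathbb Z}\xi_a\prod_{j\in A_l}\xi_{u_j+a}.$$

This polynomial is homogeneous of degree $k+1$, is invariant under shifts of $\xi$, and vanishes at $\xi=0$. Because all $u_j\geq m$, substituting $\lambda=\xi^+$ and $v=u+a\mathbf 1_{A_l}$ gives

$$H(\xi^+,\xi)=\sum_{a\geq0}\sum_v\Big(\sum_{l=0}^mc_l[v-a\mathbf 1_{A_l}]\Big)\,\xi_a\prod_{j=1}^k\xi_{v_j}.$$

By (A.6), the terms with $a<m$ vanish. The remaining terms involve only dates from $m$ on, so $H(\xi^+,\xi)=Q(\xi^+)$ for a homogeneous polynomial $Q$. Hence $F(\lambda,\xi)=H(\lambda,\xi)-Q(\lambda)$ has properties 1 and 2.

For property 3, let $v^*=(t^*,\ldots,t^*)$. Then

$$F(\iota_{t^*},0)=-\sum_lc_l[v^*-t^*\mathbf 1_{A_l}].$$

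For $l\geq1$ the argument has a zero coordinate, so that coefficient vanishes. Thus $F(\iota_{t^*},0)=-c_0[v^*]\neq0$. ∎

### A.3 Proof of Corollary 1

(a) Let $P$ be a best approximation to $f$ of degree at most $k=k_g$. The value $EP(\tau_{m+r})$ is identified and lies within $\mathcal E_k(f)$ of $Ef(\tau_{m+r})$. This gives the bound on the width.

If $\mathcal E_k(f)>0$, Chebyshev's alternation theorem gives $k+2$ points at which $f-P$ equals $\pm\mathcal E_k(f)$ with alternating signs. The divided-difference weights at these points also alternate in sign, and they annihilate polynomials of degree at most $k$. Normalizing their positive and negative parts gives two distributions with the same first $k$ moments, whose means of $f$ differ by $2\mathcal E_k(f)$. For $r=0$ they are indistinguishable by Theorem 1(c), and the errors in that construction are bounded.

Interpolation at Chebyshev nodes gives $\mathcal E_k(\exp)\leq\exp(B)B^{k+1}/\{2^k(k+1)!\}$, which implies (2).

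(b) Let $P$ be the Hermite interpolant that matches the value and slope of the exponential function at the atoms of $G_g$. Its degree is at most $2q-1$. The interpolation remainder is a positive derivative times a square, so $P\leq\exp$ on $\mathbb R$. Therefore

$$E\exp(\tau_{m+r})\geq EP(\tau_{m+r})=\int P\,dG_g=\int\exp\,dG_g\geq\exp(E\tau_{m+r}).$$

The last step is Jensen's inequality. If $k_g\geq3$, then $G_g$ has the same variance as $\tau_{m+r}$, so this step is strict when that variance is positive. ∎

### A.4 Proof of Theorem 3

**Part (a).** Fix a subgroup, and write $R=\exp(\tau_{m+r})$ and $\eta=\hat b-b^0$. Choose $\delta_1\in(\delta,1)$. There is an $\varepsilon>0$ such that $\|b-b^0\|_\infty\leq\varepsilon$ implies $X_0(b)\leq2R$ and $|1-X_j(b)|\leq\delta_1$ for $j\geq1$.

In (3), only the summands with $l\geq j$ depend on $b_j$, and differentiation replaces the factor containing $b_j$ by $\pm X_j$. On this neighborhood, with $K$ independent of $J$,

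$$|\Psi_g|\leq KR,\qquad|\partial_j\Psi_g|\leq KR\,\delta_1^{\,j},\qquad|\partial_j\partial_l\Psi_g|\leq KR\,\delta_1^{\max(j,l)}. \tag{A.7}$$

Each $\eta_j$ averages independent, uniformly bounded variables with mean zero. Thus $\max_jE\eta_j^2=O(1/N)$. Since $J\leq N$, Hoeffding's inequality and a union bound give $\|\eta\|_\infty=o_p(1)$.

Expand $\bar\Psi_g(\hat b)$ around $b^0$. By (A.7), the second-order remainder is $O_p(1/N)$, because $\sum_{j,l}\delta_1^{\max(j,l)}E|\eta_j\eta_l|=O(1/N)$. The sample mean of $\partial_j\Psi_g(b^0)$ differs from $h_{gj}$ by $O(\delta_1^{\,j}N^{-1/2})$ in $L^2$. Hence

$$\bar\Psi_g(\hat b)=\bar\Psi_g(b^0)+\sum_jh_{gj}\eta_j+O_p(1/N).$$

Summing over subgroups and using Proposition 1,

$$\hat\rho-\bar\rho=\sum_c\frac1{N_c}\sum_{i\in c}\{Z_i-E(Z\mid\text{cohort }c)\}+o_p(N^{-1/2}).$$

By (A.7) and Assumption 2, the $Z_i$ have uniformly bounded fourth moments. So $V=O(1/N)$, Lyapunov's central limit theorem applies, and the cohort sample variances of the $Z_i$ are consistent.

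Finally, (A.7) gives $\sum_j|\hat h_{gj}-h_{gj}|=o_p(1)$ and $|\Psi_g(\hat b)-\Psi_g(b^0)|\leq R\cdot o_p(1)$ uniformly over units. The estimated $Z_i$ therefore differ from the true ones by $o_p(1)$ in sample mean square. Thus $\hat V/V\to1$ in probability.

**Part (b).** Let $h=\ln(1+\delta)$. Draw $(s_0,\ldots,s_m)\in\{0,1\}^{m+1}$ uniformly among vectors with an even sum under one law, and with an odd sum under the other. Set

$$d_a=hs_a,\qquad\theta=-h\sum_{a=0}^ms_a .$$

Then $d$ is exchangeable given $\theta$. The vector $d+\theta\iota_0$ depends only on $(s_1,\ldots,s_m)$, which is uniform under both laws.

Define $e$ by (A.3) with the path (A.5), and let $\tau_t=\theta x_t$. Give never-treated units zero errors. Both laws satisfy Assumption 1 and produce the same distribution of the data. Each $e_t$ lies in $\{0,h\}$ and $\tau_t\leq0$, so Assumption 2 holds.

The two values of $E\exp(\tau_m)$ differ by

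$$2^{-m}\{1-\exp(-h)\}^{m+1}\geq2(\delta/4)^{m+1}.$$

Any estimator has the same distribution under both laws and always lies at least half this distance from one of the two values. Under one of the laws, it therefore does so with probability at least $1/2$. ∎
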